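\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bS}{\mathbf S}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Rigidity for the unstable homology of classical groups\\ over rings with one place at infinity}
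\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth affine curve with a single point at infinity over an algebraically closed field $k$, and let $\ell$ be a prime invertible in $k$. We prove that the specialisation map $H_*(G(k[C]),\Z/\ell)\to H_*(G(k),\Z/\ell)$ is independent of the point of $C$, in all degrees and for all $n$, if $G$ is $GL_n$ or $SL_n$. This answers Knudson's rigidity question for these curves and groups. The result holds for varieties of any dimension with irreducible boundary, and on the level of $\ell$-completed classifying spaces. Our main observation is that, once tensor products with $k$-vector spaces are taken into account, the groupoid of vector bundles on such a variety is built from cells whose dimension is at most their rank. In the second part of the article we prove the same result for orthogonal and symplectic groups in characteristic different from $2$.
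\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field, $\ell$ a prime invertible in $k$ and $C$ a smooth connected affine curve over $k$. Suslin \cite{Su} proved that the map
$$K_*(k[C],\Z/\ell)\to K_*(k,\Z/\ell)$$
given by evaluation at a closed point of $C$ does not depend on the point. He deduced that $K$-theory with finite coefficients is invariant under extensions of algebraically closed fields. The same rigidity is expected for the homology of a fixed reductive group, regarded as a discrete group.

\begin{conjecture}(Rigidity)\label{conj}
Let $G$ be a reductive group over $k$. For any two closed points $x,y\in C$ the specialisation maps
$$s_x,s_y\colon H_*(G(k[C]),\Z/\ell)\to H_*(G(k),\Z/\ell)$$
coincide.
\end{conjecture}

This is the question with which Knudson opens \cite{Kn2}. It would follow from his local conjecture that $G(k)\to G(\cO^h_{C,x})$ is an isomorphism on mod $\ell$ homology. If it holds for all $k$ and $C$, it implies the Friedlander-Milnor conjecture \cite{FM} in positive characteristic (see \cite[Sec. 5]{Kn2} for both implications).

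Two kinds of results are known. The first kind restricts the degree. For $GL_n$, rigidity holds in degrees $\le n$ by homological stability \cite{NS} and in degrees $\le 3$ by \cite{Kn2}. The stable range was later enlarged by Galatius-Kupers-Randal-Williams \cite{GKRW}, but it remains linear in $n$. The second kind covers all degrees and rests on an explicit description of the quotient of a Bruhat-Tits building. In this way Knudson treated $GL_n$, $SL_n$ and $PGL_n$ over the affine line \cite{Kn1} and $PGL_2$ over a once-punctured elliptic curve \cite{Kn3}. Suslin computed the homology of $PGL_2$ in degrees $>1$ over any curve with one point at infinity \cite[Thm. 4.5.7]{Kn4}, and Wendt extended this to the parabolic part of the homology of rank one groups over arbitrary curves \cite{We1}. In higher rank the quotient involves the classification of vector bundles on a projective curve. Already for $GL_3$ of an elliptic curve there are many classes which are not detected on diagonal matrices \cite{We2}. To our knowledge, for $n\ge 4$ the conjecture for $GL_n$ was not known for any curve of positive genus.

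In this article we treat all curves with one point at infinity, together with their analogues in higher dimension. We say that a $k$-algebra $A$ has \emph{one place at infinity} if it is a domain and $K=\Frac(A)$ has a discrete valuation $v$, trivial on $k$, such that
$$\dim_k\{a\in A\mid v(a)\ge -m\}<\infty\qquad\text{for all }m.$$
Examples are the coordinate rings of affine varieties $\overline X-D$, where $\overline X$ is a normal projective variety and $D$ a prime divisor. Let $L$ denote Bousfield's localisation of spaces with respect to $H_*(-,\Z/\ell)$. We first consider linear groups.

\begin{theorem}(Thm. \ref{thm_gl})\label{thm_intro}
Let $A$ be a $k$-algebra with one place at infinity, $R$ a strictly henselian local $k$-algebra and $f,g\colon A\to R$ two $k$-algebra homomorphisms. Then for every $n$ the induced maps
$$BGL_n(A)\to LBGL_n(R)$$
are homotopic. In particular $f$ and $g$ induce the same map $H_*(GL_n(A),\Z/\ell^\nu)\to H_*(GL_n(R),\Z/\ell^\nu)$ for all $\nu\geq 1$. If $R$ is an algebraically closed field, the same holds for $SL_n$.
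\end{theorem}

For $R=k$ this is Conjecture \ref{conj} for $GL_n$ and $SL_n$ and every curve with one point at infinity. We may also take $R=\cO^h_{C,x}$ or $R=\overline K$, with $f$ the canonical map and $g$ factoring through $k$. The theorem then says that every mod $\ell$ homology class of $GL_n(A)$ becomes constant over $R$.

The proof does not compute $H_*(GL_n(A),\Z/\ell)$. As in the work of Serre \cite{Se} and Quillen \cite{Gr}, we resolve the category of projective $A$-modules by categories of modules with a chain of lattices at infinity. These are Krull-Schmidt categories. Modulo $\ell$, they are therefore freely generated by their indecomposable objects under direct sums and tensor products with $k$-vector spaces. An indecomposable object of rank $r$ can be non-degenerate only in simplicial degrees $\le r$, and this is a range in which $BGL_r$ agrees with $K$-theory modulo $\ell$. Hence the homotopy provided by rigidity in $K$-theory can be lifted cell by cell. The unstable homology of the groups $GL_m(k)$, which is unknown, enters only through the operations and never through the cells. The use of cells is in the spirit of \cite{GKRW}, where the only operation is the direct sum.

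The same method applies to categories with duality, and this gives our second result.

\begin{theorem}(Thm. \ref{thm_forms})\label{thm_intro2}
Assume that $\mathrm{char}(k)\neq 2$, let $A,f,g$ be as above and let $R$ be an algebraically closed field. Then the conclusion of Theorem \ref{thm_intro} holds for $O_n$ and $Sp_{2n}$ for every $n$.
\end{theorem}

Since $O_{2n+1}=SO_{2n+1}\times\{\pm1\}$, this also covers $SO_{2n+1}$, and in particular $PGL_2$. We do not prove Conjecture \ref{conj} for curves with several points at infinity, and so we do not obtain the Friedlander-Milnor conjecture. Remark \ref{rem_places} explains where the hypothesis enters.

\section{Classical groups with finite coefficients}\label{sec_prelim}
Throughout, $k$ is an algebraically closed field and $\ell$ a prime invertible in $k$. A map of spaces is an \emph{$\ell$-equivalence} if it is an isomorphism on $H_*(-,\Z/\ell)$. Fibres, limits and colimits are taken in the homotopical sense. We list the properties of $L$ and of classical groups which we use.

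\begin{enumerate}
\item[\bf L1] There is a natural $\ell$-equivalence $X\to LX$ to an \emph{$\ell$-local} space, i.e. a space $Y$ such that $\Map(-,Y)$ takes $\ell$-equivalences to equivalences \cite{Bo}. The functor $L$ preserves connectedness, disjoint unions and finite products.

\item[\bf L2] If $X$ is connected and $H_1(X,\Z/\ell)=0$, then $LX$ is the Bousfield-Kan completion of $X$. It is simply connected and its homotopy groups are Ext-$\ell$-complete (see \cite[VII.3.2]{BK} and \cite[Thm. 5.5]{Bo}). Ext-$\ell$-complete abelian groups are closed under kernels, cokernels and extensions, and such a group $M$ is zero if $M/\ell=0$.

\item[\bf L3] Let $1\to \Gamma'\to \Gamma\to Q\to 1$ be an extension of groups with $H_1(\Gamma',\Z/\ell)=0$ and $Q$ abelian. If $Q$ is a finite $\ell$-group or acts trivially on $H_*(\Gamma',\Z/\ell)$, then $LB\Gamma'\to LB\Gamma\to LBQ$ is a fibre sequence (see \cite[II.5.1]{BK}).

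\item[\bf S1] For a local ring $R$ with infinite residue field, $H_j(GL_n(R),GL_{n-1}(R);\Z)$ is zero for $j<n$ and isomorphic to $K^M_n(R)$ for $j=n$ (Nesterenko-Suslin \cite[Thm. 3.25]{NS}).

\item[\bf S2] For an algebraically closed field $R$ of characteristic $\ne2$, $H_j(O_n(R),O_{n-1}(R);\Z)=0$ for $j<n$ (Cathelineau \cite{Ca}).

\item[\bf S3] For a local ring $R$ with infinite residue field, $H_j(Sp_{2n}(R),Sp_{2n-2}(R);\Z)=0$ for $j<2n$ (Schlichting \cite[Thm. 1.1]{Sc2}).

\item[\bf R] For a strictly henselian local $k$-algebra $R$, the map of connective spectra $K(k)\to K(R)$ is an equivalence modulo $\ell$. This combines the rigidity theorems of Gabber \cite{Ga} and Suslin \cite{Su} with the invariance of mod $\ell$ $K$-theory under purely inseparable field extensions.
\end{enumerate}

\begin{proposition}\label{prop_stable}
Let $R$ be a strictly henselian local $k$-algebra. Then $BGL(k)\to BGL(R)$ is an $\ell$-equivalence. If $\mathrm{char}(k)\ne2$, then so are $BO(k)\to BO(R)$ and $BSp(k)\to BSp(R)$.
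\end{proposition}
\begin{proof}
Let $E\to E'$ be a map of spectra which is an equivalence modulo $\ell$ and bijective on $\pi_0$. The cofibre $E''$ of $\tau_{\ge1}E\to\tau_{\ge1}E'$ has uniquely $\ell$-divisible homotopy groups, so $\Omega^\infty E''$ is connected and $\Z/\ell$-acyclic. By the Serre spectral sequence, $\Omega_0^\infty E\to\Omega_0^\infty E'$ is an $\ell$-equivalence. Together with \textbf{R} this proves the first statement.

The spaces $BO(R)^+$ and $BSp(R)^+$ are the identity components of $\Omega^\infty GW^{[n]}(R)$ for $n=0$ and $n=2$ \cite[App. A]{Sc1}. By \cite[Thm. 7.6]{Sc1} there is a natural map $K(R)_{hC_2}\to GW^{[n]}(R)$ whose cofibre has the Witt groups $W^{n-i}(R)$ as its homotopy groups. For a local ring containing $1/2$ we have $W^j(R)=0$ unless $4\mid j$ \cite[Thm. 5.6]{Ba}. Since all units of $R$ are squares, symmetric and symplectic spaces over $R$ are classified by their rank. Hence $W^0(R)=\Z/2$ and $\pi_0GW^{[n]}(R)=\Z$ for $n=0,2$, and the same holds for $k$. The first paragraph therefore applies to $GW^{[n]}(k)\to GW^{[n]}(R)$.
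\end{proof}

\subsection{The stable range}

\begin{lemma}\label{lem_whitehead}
Let $X\to X'$ be a map of connected spaces with $H_1(X,\Z/\ell)=H_1(X',\Z/\ell)=0$. If $H_j(X',X;\Z/\ell)=0$ for $j\le m+1$, then the fibre of $LX\to LX'$ is $m$-connected.
\end{lemma}
\begin{proof}
By \textbf{L2} both spaces are simply connected and the groups $\pi_j(LX',LX)$, $j\ge2$, are Ext-$\ell$-complete. If $M=\pi_j(LX',LX)$ is the first non-zero one, then $0\ne M/\ell\cong H_j(X',X;\Z/\ell)$ by the Hurewicz theorem. Hence $j>m+1$.
\end{proof}

\begin{proposition}\label{prop_range}
Let $R$ be a strictly henselian local $k$-algebra and $r\ge1$.
\begin{enumerate}
\item[(i)] The fibre of $LBGL_r(R)\to LBGL(R)$ is $r$-connected.
\item[(ii)] If $R$ is an algebraically closed field of characteristic $\neq2$, then the fibres of $LBO_r(R)\to LBO(R)$ and, for $r$ even, of $LBSp_r(R)\to LBSp(R)$ are $(r-1)$-connected.
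\end{enumerate}
\end{proposition}
\begin{proof}
(i) The group $R^\times$ is $\ell$-divisible, and hence so is $K^M_n(R)$ for $n\ge1$. By \textbf{S1} we get $H_j(GL_n(R),GL_{n-1}(R);\Z/\ell)=0$ for $j\le n$. Thus $H_1(GL_n(R),\Z/\ell)=0$ for all $n$, and $H_j(GL(R),GL_r(R);\Z/\ell)=0$ for $j\le r+1$. Now apply Lemma \ref{lem_whitehead}.

(ii) By \textbf{S2} and \textbf{S3} the relative homology vanishes in degrees $\le r$. The symplectic groups are perfect and the orthogonal groups are generated by reflections. So Lemma \ref{lem_whitehead} applies, except to $O_r$ for $\ell=2$. In that case, by \textbf{L3} the fibre does not change if we replace $O$ by $SO$. The group $SO_r(R)$ is trivial, isomorphic to $R^\times$ or perfect, so $H_1(SO_r(R),\Z/2)=0$. Moreover
$$H_j(SO(R),SO_r(R);\Z/2)\cong H_j(O(R),O_r(R);(\Z/2)[O(R)/SO(R)])$$
vanishes for $j\le r$, because the coefficient module is an extension of two trivial modules. We conclude again by Lemma \ref{lem_whitehead}.
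\end{proof}

\section{General reductions for the rigidity conjecture}\label{sec_red}
The first reduction is the usual passage from henselian rings to specialisation maps, which is due to Suslin (compare \cite[Prop. 5.1]{Kn2}).

\begin{lemma}\label{lem_special}
Let $\Phi$ be a functor from $k$-algebras to an $\infty$-category such that $\Phi(k)\to\Phi(R)$ is an equivalence for every strictly henselian local $k$-algebra $R$. Then for any $k$-algebra $A$ which is a domain, any such $R$ and any two $k$-algebra homomorphisms $f,g\colon A\to R$, the maps $\Phi(f)$ and $\Phi(g)$ are homotopic.
\end{lemma}
\begin{proof}
Let $[f]$ be the homotopy class of $\Phi(A)\to\Phi(R)\simeq\Phi(k)$. It does not change if we compose $f$ with a $k$-algebra homomorphism, local or not, to another strictly henselian local ring. It suffices to show that $[f]=[\eta]$, where $\eta\colon A\to\overline K$ is the inclusion into an algebraic closure of $\Frac(A)$.

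Let $\mathfrak p\subset A$ be the preimage under $f$ of the maximal ideal of $R$, and let $V$ be a valuation ring of $\overline K$ dominating $A_{\mathfrak p}$. Then $V$ is strictly henselian, so $[\eta]=[A\to V]$. The residue fields of $V$ and of $R$ embed over $A/\mathfrak p$ into a common algebraically closed field $\Omega$. Hence $[A\to V]=[A\to\Omega]=[f]$.
\end{proof}

The second reduction is an obstruction theory, which we formulate so that it applies both to modules and to forms. Let $\bS$ be an essentially small $(2,1)$-category with finite coproducts. Suppose we are given a set of \emph{basic} objects such that every object of $\bS$ is a finite coproduct of basic ones. Let $\cP_\Sigma(\bS)$ be the $\infty$-category of presheaves of spaces on $\bS$ which take finite coproducts to products. It has all colimits, the Yoneda embedding $\bS\subset\cP_\Sigma(\bS)$ preserves finite coproducts, and filtered colimits and geometric realisations are computed objectwise \cite[Prop. 5.5.8.10]{Lu}.

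We define $\ell$-equivalences and $\ell$-local objects in $\cP_\Sigma(\bS)$ objectwise. Both conditions, like that of being an equivalence, can be checked on basic objects. By \textbf{L1}, applying $L$ objectwise preserves $\cP_\Sigma(\bS)$. If $Y$ is $\ell$-local, then $\Map(-,Y)$ takes $\ell$-equivalences to equivalences, since $\Map(X,Y)$ is a limit of spaces $\Map(X(b),Y(b'))$.

\begin{definition}
\begin{enumerate}
\item[(1)] A \emph{basis} of $X\in\cP_\Sigma(\bS)$ is a family of maps $(e\colon b_e\to X)_{e\in I}$, with $b_e$ basic, such that $\coprod_{e\in I}b_e\to X$ is an $\ell$-equivalence. For $\ell$-local $Y$ we then have
\begin{equation}\label{eq_free}
\Map(X,Y)\simeq\prod_{e\in I}Y(b_e).
\end{equation}
\item[(2)] If $X_\bullet$ is a simplicial object, then a map $b\to X_p$ is \emph{degenerate} if it factors up to homotopy through a degeneracy $s_i\colon X_{p-1}\to X_p$.
\end{enumerate}
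\end{definition}

\begin{proposition}\label{prop_obstruction}
Let $X_\bullet$ be a simplicial object of $\cP_\Sigma(\bS)$ with realisation $X$, and let $I_p$ be a basis of $X_p$ for each $p$. Let $\varphi\colon Y\to Z$ be a map of $\ell$-local objects and $\alpha\colon X\to Y$ a map. For $e\in I_p$ let $F_e$ be the fibre of $Y(b_e)\to Z(b_e)$ over $\varphi\alpha(e)$. Assume that $F_e$ is $p$-connected for every $p\geq 0$ and every non-degenerate $e\in I_p$. Then for any map $\beta\colon X\to Y$, every homotopy $\varphi\alpha\simeq\varphi\beta$ lifts to a homotopy $\alpha\simeq\beta$.
\end{proposition}
\begin{proof}
We have to show that the fibre of $\Map(X,Y)\to\Map(X,Z)$ over $\varphi\alpha$ is connected. This fibre is $\Tot F^\bullet$, where $F^p$ is the fibre of $\Map(X_p,Y)\to\Map(X_p,Z)$ over the restriction of $\varphi\alpha$. The cosimplicial space $F^\bullet$ is pointed by $\alpha$, and $F^p\simeq\prod_{e\in I_p}F_e$ by (\ref{eq_free}). In particular $\Tot_0F^\bullet=F^0$ is connected.

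For $p\ge1$, the set of components of the fibre of $\Tot_pF^\bullet\to\Tot_{p-1}F^\bullet$ over the base point is
$$N^p=\bigcap_{i=0}^{p-1}\ker\big(s^i\colon\pi_pF^p\to\pi_pF^{p-1}\big)$$
by \cite[X.6.3]{BK}. If $e\in I_p$ is degenerate, then the projection $F^p\to F_e$ factors through some $s^i$, so it kills $N^p$. If $e$ is non-degenerate, then $\pi_pF_e=0$. Hence $N^p=0$. By induction all $\Tot_pF^\bullet$ are connected, and the maps $\pi_1\Tot_pF^\bullet\to\pi_1\Tot_{p-1}F^\bullet$ are surjective. The Milnor sequence \cite[IX.3.1]{BK} now shows that $\Tot F^\bullet$ is connected.
\end{proof}

\section{Proof of rigidity for linear groups}\label{sec_gl}
Let $\Vect$ be the category of finite-dimensional $k$-vector spaces. In this section $\bS$ is the $(2,1)$-category of $k$-linear categories equivalent to $\Vect^m$ for some $m\ge0$, with $k$-linear functors and natural isomorphisms. Coproducts in $\bS$ are direct sums, and $\Vect$ is the only basic object. An additive $k$-linear category $\cC$ defines an object $h\cC\in\cP_\Sigma(\bS)$, whose value on $\cV$ is the groupoid of $k$-linear functors $\cV\to\cC$. Thus $h\cC(\Vect)$ is the groupoid $\cC^\simeq$ of objects of $\cC$.

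\begin{lemma}\label{lem_KS}
Let $\cC$ be an idempotent complete additive $k$-linear category with finite-dimensional $\Hom$-spaces. Then a set $I$ of representatives for the isomorphism classes of indecomposable objects is a basis of $h\cC$.
\end{lemma}
\begin{proof}
The coproduct $\coprod_I\Vect$ is the filtered colimit of the finite partial coproducts, so it is $h(\bigoplus_I\Vect)$. By the Krull-Schmidt theorem (see \cite{At}), the functor $\bigoplus_I\Vect\to\cC$ is bijective on isomorphism classes. Let $M=\bigoplus_{E\in I}E^{n_E}$ and let $J$ be the radical of $\End(M)$. As $k$ is algebraically closed, $\End(M)/J=\prod_EM_{n_E}(k)$, and so
$$\Aut(M)=(1+J)\rtimes\prod_EGL_{n_E}(k).$$
The subgroups $1+J^i$ form a finite normal series of $1+J$ whose quotients are $k$-vector spaces. Hence $1+J$ is $\Z/\ell$-acyclic, and $\prod_EGL_{n_E}(k)\to\Aut(M)$ is an isomorphism on mod $\ell$ homology.
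\end{proof}

Now let $A$ be a $k$-algebra with one place at infinity $v$. Let $\cO\subset K$ be the valuation ring of $v$ and $\pi$ a uniformiser. We write $\Proj(A)$ for the category of finitely generated projective $A$-modules. For $P\in\Proj(A)$ let $\mathfrak B(P)$ be the simplicial set whose $p$-simplices are the chains of $\cO$-lattices
$$\Lambda_0\subset\dots\subset\Lambda_p\subset P\otimes_AK\qquad\text{with}\qquad\pi\Lambda_p\subset\Lambda_0.$$
This is the extended Bruhat-Tits building. Let $\cC_p$ be the category of pairs $(P,\Lambda_\bullet)$ with $\Lambda_\bullet\in\mathfrak B(P)_p$. Its morphisms are the $A$-linear maps which send the $i$-th lattice into the $i$-th lattice for all $i$. Then $\cC_\bullet$ is a simplicial $k$-linear category, augmented to $\Proj(A)$.

\begin{proposition}\label{prop_resolution}
The categories $\cC_p$ are additive and idempotent complete with finite-dimensional $\Hom$-spaces, and the map $|h\cC_\bullet|\to h\Proj(A)$ is an equivalence.
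\end{proposition}
\begin{proof}
Additivity is clear, and an idempotent of $(P,\Lambda_\bullet)$ splits both $P$ and the lattices. Given two objects $(P,\Lambda_\bullet)$ and $(P',\Lambda'_\bullet)$, embed the projective module $\Hom_A(P,P')$ into $A^N$. The finitely generated $\cO$-module $\Hom_\cO(\Lambda_0,\Lambda_0')\subset K^N$ lies in $\pi^{-m}\cO^N$ for some $m$. So the morphisms between the two objects lie in $(A\cap\pi^{-m}\cO)^N$, which is finite-dimensional by the hypothesis on $A$.

The functor $\cC_p^\simeq\to\Proj(A)^\simeq$ is a covering of groupoids with fibre $\mathfrak B(P)_p$ over $P$. It therefore remains to see that $\mathfrak B(P)$ is contractible. This is well known (compare \cite{Gr}), and we recall an argument. Fix a lattice $M$ and put $u_j(\Lambda)=\Lambda+\pi^jM$ for $j\in\Z$. This defines simplicial self-maps of $\mathfrak B(P)$. We have $u_{j+1}(\Lambda)\subset u_j(\Lambda)$, and $\pi u_j(\Lambda_p)\subset u_{j+1}(\Lambda_0)$ for every simplex. So the chains
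$$u_{j+1}(\Lambda_0)\subset\dots\subset u_{j+1}(\Lambda_i)\subset u_j(\Lambda_i)\subset\dots\subset u_j(\Lambda_p)$$
are simplices and define a homotopy $u_{j+1}\simeq u_j$. On a finite subcomplex, $u_j$ is the inclusion for $j\gg0$ and constant for $j\ll0$.
\end{proof}

For a $k$-algebra $R$, the groupoids $h\Proj(R)(\cV)$ are symmetric monoidal under direct sum, naturally in $\cV$ and in $R$. Group completion preserves finite products. Working objectwise, we therefore get a natural map
$$\varphi\colon Y_R:=L\big(h\Proj(R)\big)\longrightarrow Z_R:=L\big(h\Proj(R)^{\mathrm{gp}}\big)$$
of $\ell$-local objects of $\cP_\Sigma(\bS)$. If $R$ is local, then by the group completion theorem its value on $\Vect$ is the stabilisation map
\begin{equation}\label{eq_stab}
\coprod_{r\ge0}LBGL_r(R)\to\Z\times LBGL(R).
\end{equation}

\begin{theorem}\label{thm_gl}
Let $A$ be a $k$-algebra with one place at infinity, $R$ a strictly henselian local $k$-algebra and $f,g\colon A\to R$ two $k$-algebra homomorphisms. Then for every $n$ the induced maps $BGL_n(A)\to LBGL_n(R)$ are homotopic. If $R$ is an algebraically closed field, then so are the induced maps $BSL_n(A)\to LBSL_n(R)$.
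\end{theorem}
\begin{proof}
Base change along $f$ and $g$ gives maps $\alpha,\beta\colon h\Proj(A)\to Y_R$. By Proposition \ref{prop_stable}, the functor $R\mapsto Z_R$ satisfies the hypothesis of Lemma \ref{lem_special}. So $f$ and $g$ induce homotopic maps $Z_A\to Z_R$ in $\cP_\Sigma(\bS)$. Composing with $h\Proj(A)\to Z_A$, we get a homotopy $\varphi\alpha\simeq\varphi\beta$.

We apply Proposition \ref{prop_obstruction} to $X_\bullet=h\cC_\bullet$. By Proposition \ref{prop_resolution} its realisation is $h\Proj(A)$, and by Lemma \ref{lem_KS} the indecomposable objects of $\cC_p$ give a basis of $X_p$. Let $e=(P,\Lambda_\bullet)$ be a non-degenerate member of this basis and let $r\ge1$ be the rank of $P$. If $\Lambda_i=\Lambda_{i+1}$ for some $i$, then $e$ factors through $s_i$. Therefore
$$\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_p\subset\pi^{-1}\Lambda_0.$$
Since $\pi^{-1}\Lambda_0/\Lambda_0$ has length $r$, it follows that
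\begin{equation}\label{eq_bound}
p\le r.
\end{equation}
By (\ref{eq_stab}), the space $F_e$ is the fibre of $LBGL_r(R)\to LBGL(R)$. It is $r$-connected by Proposition \ref{prop_range}(i), hence $p$-connected. So the homotopy lifts to a homotopy $\alpha\simeq\beta$. Evaluating on $\Vect$ and restricting to the component of $A^n$ proves the first statement.

For $SL_n$ we keep track of determinants. Let $D_R$ be the localisation at $\ell$ of the groupoid of invertible $R$-modules, so that there is a natural map $\det\colon Z_R(\Vect)\to D_R$. If $R$ is strictly henselian, then $D_R=LBR^\times$. This space is simply connected by \textbf{L2}, and $D_k\to D_R$ is an equivalence because $R^\times/k^\times$ is uniquely $\ell$-divisible. We may thus apply Lemma \ref{lem_special} to the functor $R\mapsto(Z_R,D_R,\det)$ with values in the $\infty$-category of such triples. The homotopy between the two maps $Z_A\to Z_R$ then lies over a homotopy between the two maps $D_A\to D_R$.

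Lift it as before and restrict to $BSL_n(A)$, which maps to the base point of $D_A$. We obtain a homotopy between the two maps $BSL_n(A)\to LBGL_n(R)$ which lies over a single loop in $D_R$. Now let $R$ be an algebraically closed field. Then $GL_n(R)$ acts on $SL_n(R)$ by inner automorphisms, so by \textbf{L3} the fibre of $LBGL_n(R)\to D_R$ is $LBSL_n(R)$. Up to homotopy, the two maps $BSL_n(A)\to LBSL_n(R)$ thus differ by transport along a loop in $D_R$. As $D_R$ is simply connected, they are homotopic.
\end{proof}

\begin{remark}\label{rem_places}
Let $A$ be the coordinate ring of a smooth curve with $s$ points at infinity. One can take for $\cO$ the semi-local ring of these points and for $\pi$ a generator of its radical. The only change in the argument is that (\ref{eq_bound}) becomes $p\le sr$. So one would need the fibre of $LBGL_r(R)\to LBGL(R)$ to be $sr$-connected. For an algebraically closed field $R$, the Friedlander-Milnor conjecture predicts that this fibre is the completion of $U/U(r)$, which is $2r$-connected but not $(2r+1)$-connected. For $s\ge3$ one can therefore not expect to conclude by connectivity alone.
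\end{remark}

\section{Orthogonal and symplectic groups}\label{sec_forms}
In this section $\mathrm{char}(k)\ne2$. We consider additive $k$-linear categories with a $k$-linear duality $M\mapsto M^\vee$. A \emph{form functor} is a $k$-linear functor $T$ with a natural isomorphism $T(M^\vee)\cong T(M)^\vee$ compatible with the double duality isomorphisms. There are three basic objects:
\begin{itemize}
\item $b_+$ is $\Vect$ with its usual duality;
\item $b_-$ is the same category, with the double duality isomorphism multiplied by $-1$;
\item $b_0$ is $\Vect\times\Vect^{\mathrm{op}}$, with the duality exchanging the factors.
\end{itemize}
Let $\bS$ now be the $(2,1)$-category of finite direct sums of these, with form functors and their isomorphisms. A category with duality $\cC$ defines $h\cC\in\cP_\Sigma(\bS)$ as before. Here $h\cC(b_0)=\cC^\simeq$, and $h\cC(b_\pm)$ is the groupoid of objects with a non-degenerate $\pm$-symmetric form $u\colon M\to M^\vee$.

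The next lemma rests on the reduction of forms modulo the radical, as in Quebbemann-Scharlau-Schulte \cite{QSS}.

\begin{lemma}\label{lem_KS_forms}
Let $\cC$ be as in Lemma \ref{lem_KS} and equipped with a duality. Then $h\cC$ has a basis all of whose members are indecomposable objects (for $b_0$) or forms on indecomposable objects (for $b_\pm$).
\end{lemma}
\begin{proof}
Choose one indecomposable object $E$ in each orbit of the duality on isomorphism classes. If $E\not\cong E^\vee$, we take the corresponding map $b_0\to h\cC$. Otherwise write an isomorphism $E\to E^\vee$ as the sum of a symmetric and an antisymmetric map. As $\End(E)$ is local, one of the two is an isomorphism, and we take the corresponding map $b_\pm\to h\cC$.

Let $J$ be the radical of $\cC$. The resulting form functor $\bigoplus b_e\to\cC$ becomes an equivalence after composition with $\cC\to\cC/J$. So it suffices to show that $h\cC\to h(\cC/J)$ is an $\ell$-equivalence, and we already know that it has a section. On $b_0$ the claim follows from the proof of Lemma \ref{lem_KS}.

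Let $(M,u)$ and $(M',u')$ be objects of $h\cC(b_\pm)$, and write $x^*=u^{-1}x^\vee u$ for $x\in\End(M)$. An isometry between them modulo $J$ lifts to an isomorphism $\gamma\colon M\to M'$. Then $a=u^{-1}\gamma^\vee u'\gamma$ lies in $1+J$ and satisfies $a^*=a$. The binomial series, whose coefficients lie in $\Z[1/2]$, gives $c\in1+J$ with $c^*=c$ and $c^2=a$. So $\gamma c^{-1}$ is an isometry lifting the given one. Hence $h\cC(b_\pm)\to h(\cC/J)(b_\pm)$ is bijective on isomorphism classes and surjective on automorphism groups.

The kernel for $(M,u)$ is $U=\{x\in1+J\mid x^*x=1\}$. Filter it by the subgroups $U\cap(1+J^i)$. The Cayley transform $y\mapsto(1+y/2)(1-y/2)^{-1}$ identifies the $i$-th quotient with the $k$-vector space $\{y\in J^i/J^{i+1}\mid y^*=-y\}$. Thus $U$ is $\Z/\ell$-acyclic.
\end{proof}

Let $A$, $\cO$ and $\pi$ be as in Section \ref{sec_gl}. Put $\cD_p=\cC_{2p+1}$ and write its objects as
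$$(P;\ \Lambda_0\subset\dots\subset\Lambda_p\subset\Lambda'_p\subset\dots\subset\Lambda'_0),\qquad\pi\Lambda_0'\subset\Lambda_0.$$
The $i$-th face omits the pair $(\Lambda_i,\Lambda_i')$ and the $i$-th degeneracy repeats it. The dual object is $P^\vee$ with the pairs of dual lattices $((\Lambda_i')^\vee,\Lambda_i^\vee)$. This makes $\cD_\bullet$ a simplicial category with duality, augmented to $\Proj(A)$.

\begin{proposition}\label{prop_resolution_forms}
The map $|h\cD_\bullet|\to h\Proj(A)$ is an equivalence.
\end{proposition}
\begin{proof}
On $b_0$, the fibre over $P$ is the edgewise subdivision of $\mathfrak B(P)$. It has the same realisation as $\mathfrak B(P)$ \cite[App. 1]{Sg} and is therefore contractible. On $b_\pm$, the fibre over $(P,u)$ is the nerve of the poset
$$\mathfrak P=\{\Lambda\mid\pi\Lambda^\sharp\subset\Lambda\subset\Lambda^\sharp\},$$
where $\Lambda^\sharp\subset P\otimes_AK$ is the dual lattice with respect to $u$. We show that $\mathfrak P$ is contractible.

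Choose a lattice $M$ which is maximal subject to $M\subset M^\sharp$. If $\pi^aM^\sharp\subset M$ with $a\ge2$, then $M+\pi^{a-1}M^\sharp$ is again contained in its dual, so $\pi^{a-1}M^\sharp\subset M$. Hence $M\in\mathfrak P$. Define a decreasing chain of lattices by $N_{2i}=\pi^iM^\sharp$ and $N_{2i+1}=\pi^iM$. Then $N_j^\sharp=N_{1-j}$ and $\pi N_j=N_{j+2}$. For $\Lambda\in\mathfrak P$ and $j\ge1$ put
$$u_j(\Lambda)=(\Lambda+N_j)\cap N_{1-j},\qquad w_j(\Lambda)=(\Lambda+N_{j+1})\cap N_{1-j}.$$
Then $w_j(\Lambda)$ is contained in both $u_j(\Lambda)$ and $u_{j+1}(\Lambda)$. By the modular law,
$$u_j(\Lambda)^\sharp=(\Lambda^\sharp\cap N_{1-j})+N_j=(\Lambda^\sharp+N_j)\cap N_{1-j}\supset u_j(\Lambda).$$
We also have
$$\pi\, w_j(\Lambda)^\sharp=(\pi\Lambda^\sharp\cap N_{2-j})+N_{j+2}\subset w_j(\Lambda).$$
Omitting $\Lambda$ from the notation, we get $\pi u_j^\sharp\subset\pi w_j^\sharp\subset w_j\subset u_j\subset u_j^\sharp\subset w_j^\sharp$. So $u_j$ and $w_j$ are order preserving self-maps of $\mathfrak P$. The inclusions
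$$M\subset u_1\supset w_1\subset u_2\supset w_2\subset\cdots$$
show that every $u_j$ is null-homotopic. On a finite subposet, $u_j$ is the inclusion for $j\gg0$.
\end{proof}

\begin{theorem}\label{thm_forms}
Assume that $\mathrm{char}(k)\ne2$. Let $A$ be a $k$-algebra with one place at infinity, $R$ an algebraically closed field containing $k$ and $f,g\colon A\to R$ two $k$-algebra homomorphisms. Then for $G=O_n$ and for $G=Sp_{2n}$ the induced maps $BG(A)\to LBG(R)$ are homotopic.
\end{theorem}
\begin{proof}
Define $\varphi\colon Y_R\to Z_R$ as in Section \ref{sec_gl}, now using orthogonal sums. Over a strictly henselian local $k$-algebra, forms are classified by their rank. For such a ring the value of $\varphi$ on $b_0$ is therefore (\ref{eq_stab}), and its values on $b_+$ and $b_-$ are the analogous maps for $O$ and $Sp$. Let $\alpha,\beta\colon h\Proj(A)\to Y_R$ be induced by $f$ and $g$. By Proposition \ref{prop_stable} and Lemma \ref{lem_special} we have $\varphi\alpha\simeq\varphi\beta$.

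We apply Proposition \ref{prop_obstruction} to $h\cD_\bullet$, with the bases of Lemma \ref{lem_KS_forms}. Let $e$ be a non-degenerate member of the basis of $h\cD_p$ whose underlying module has rank $r\ge1$. Then $(\Lambda_i,\Lambda'_i)\ne(\Lambda_{i+1},\Lambda'_{i+1})$ for all $i<p$, and $\Lambda_0'/\Lambda_0$ has length at most $r$. If $b_e=b_0$, this gives $p\le r$, and $F_e$ is $p$-connected by Proposition \ref{prop_range}(i). If $b_e=b_\pm$, then $\Lambda_i'=\Lambda_i^\sharp$, so both lattices of the pair change at each step. Hence $2p\le r$, and so $p\le r-1$. In this case $F_e$ is $p$-connected by Proposition \ref{prop_range}(ii).

By Propositions \ref{prop_obstruction} and \ref{prop_resolution_forms} we conclude that $\alpha\simeq\beta$. The theorem follows by evaluating on $b_\pm$ and restricting to the component of the standard form.
\end{proof}

\end{document}
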